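# The sharp space complexity of multi-dimensional approximate counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $d$-dimensional approximate counter reads at most $n$ coordinate increments and estimates the count vector with relative Euclidean error $\sigma$. D. Wang showed that, for large $n$, the optimal space is $\log\log n+\Theta(d\log\frac1\sigma)$ bits. We prove that it is
$$\log\log n+2d\log\tfrac1\sigma\pm O(d),$$
and we determine it to within $O(d)$ bits for every $n$. The new lower bound has twice the coefficient of the covering bound. Thus maintaining an approximate count vector costs twice as many bits per coordinate as storing one. The result extends to $\ell_p$ norms and to guarantees in probability. In one dimension, it reduces the factor $3+o(1)$ gap of Nelson and Yu to $O(1)$ bits, unless the failure probability is doubly exponentially small.

## 1. The problem and previous results

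Logarithms are base 2. Constants in $O(\cdot)$ are absolute unless subscripted. A stream is a word over $[d]$, and its count vector $x\in\mathbb N^d$ records how often each symbol occurs.

A *machine* consists of a finite state set $\Omega$, an initial distribution, stochastic matrices $T_1,\dots,T_d$, and an output distribution $G_s$ on $\mathbb R^d$ for each state $s$. On symbol $j$ it moves according to $T_j$. When queried in state $s$ it returns $\hat x\sim G_s$. The state is its entire memory, so it uses $\log|\Omega|$ bits. For a word $w$, let $T_w$ be the corresponding product of transition matrices.

For $1\le p<\infty$, let $S_p(n,d,\sigma)$ be the least number of states of a machine satisfying
$$\mathbb E\|\hat x-x\|_p^p\le\sigma^p\|x\|_p^p\tag{1}$$
on every stream of length at most $n$. The case $p=2$ is the $(n,d,\sigma)$-counter of D. Wang [1], which generalizes the Morris counter [2]. (The inequality in [1] is strict. Requiring this on nonempty streams changes none of our results.)

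**The Euclidean problem.** The best bounds I know of are those of [1].

* The upper bound stores a shared exponent and $4d+d\log(1+2\sigma^{-2})$ ternary symbols. The coefficient of $d\log\frac1\sigma$ is therefore $2\log 3\approx3.17$ as written, although a tighter count of the codewords lowers it to $2+o(1)$.
* The lower bound, for small $\sigma$, is $S_2\ge\frac13(8\sigma)^{-d}\ln\frac{n\sigma}{ed}$. Its coefficient is $1$.

That lower bound counts the points needed to approximate every possible $x$. The method cannot give a larger coefficient, because $O(1/\sigma)^d$ points suffice for each dyadic shell.

**One counter.** For error $\varepsilon$ and failure probability $\delta$, Nelson and Yu [3] achieve $\log\log n+2\log\frac1\varepsilon+\log\log\frac1\delta+O(1)$ bits. Their lower bound matches this within a factor $3+o(1)$.

**Related lower bounds.** Aden-Ali, Han, Nelson and Yu [4] treat $d$ counters, each with error relative to its own value. Their bounds are tight up to constant factors when $\varepsilon<c/\log\log\frac1\delta$. Y. Wang [5] proves tight bounds for deterministic counters. A number of states quadratic in the inverse error is known to be necessary for estimating the bias of one coin [6, 7] and for concentrating a hitting time [8].

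## 2. New results

For $a\ge1$ define
$$F(n,d,a)=d\log\Big(1+\min\Big\{\frac nd,\,a\Big\}\Big)+\log\log\Big(2+\frac n{ad}\Big).$$
Changing $a$ by a constant factor changes $F$ by $O(d)$.

**Theorem 1.** For all $n,d\ge1$ and $0<\sigma\le1/3$,
$$\log S_2(n,d,\sigma)=F(n,d,\sigma^{-2})\pm O(d).$$
In particular, for $n\ge(d/\sigma^2)^2$,
$$\log S_2(n,d,\sigma)=\log\log n+2d\log\tfrac1\sigma\pm O(d).$$

For fixed $d$, this determines the number of *states* up to a constant factor. It also shows that exact counting is optimal to within $O(d)$ bits as long as $n\le d/\sigma^2$. Theorem 1 is the case $p=2$ of the next theorem.

**Theorem 2.** For all $n,d\ge1$, $0<\sigma\le1/3$ and $1\le p\le2^{\sigma^{-1/10}}$,
$$\log S_p(n,d,\sigma)=F(n,d,p/\sigma^2)\pm O(d).$$
The upper bound holds for every $1\le p<\infty$.

We also obtain first-order asymptotics in every regime, including $n\ll d$.

**Corollary 3.** Let $m=\min\{n,\lceil d/\sigma^2\rceil\}$. As $\sigma\to0$, uniformly in $n$ and $d$,
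$$\log S_2(n,d,\sigma)=\log\log\Big(2+\frac{n\sigma^2}d\Big)+(1+o(1))\log\binom{m+d}{d}.$$

**Corollary 4.** Let $0<\varepsilon,\delta\le1/2$. Require $\Pr(\|\hat x-x\|_p>\varepsilon\|x\|_p)\le\delta$ on every stream of length at most $n$. The optimal number of bits is:

1. $F(n,d,\varepsilon^{-2})\pm O_{p,\delta}(d)$, if $1\le p<\infty$;
2. $F(n,d,\varepsilon^{-2}\log\frac1\delta)\pm O(d)$, if $p=\infty$, $\delta\le\frac1{2d}$ and $\log\log\frac1\delta\le\varepsilon^{-1/10}$.

For $d=1$ and $n\ge(\varepsilon^{-2}\log\frac1\delta)^2$, part 2 shows that the Nelson–Yu upper bound is optimal to within $O(1)$ bits in this range of $\delta$.

The main contribution is the following lower bound, which needs only a weak accuracy guarantee.

**Theorem 5.** Let $0<\varepsilon\le2/3$ and $\tau\ge0$, with $\log(1+\tau)\le3\varepsilon^{-1/10}$. Suppose that on every stream of length at most $n$ a machine satisfies

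* **(a)** $\Pr\big(\|\hat x-x\|_1\le\varepsilon d\|x\|_\infty\big)\ge1/2$, and
* **(b)** $\frac1d\sum_{j=1}^d\Pr\big(|\hat x_j-x_j|>\varepsilon\|x\|_\infty\big)\le2^{-\tau}$.

Then $\log|\Omega|\ge F\big(n,d,(1+\tau)/\varepsilon^2\big)-O(d)$.

Condition (b) is vacuous when $\tau=0$.

**Method.** Two ideas come from [4], which builds on Braverman, Garg and Woodruff [9]. One is to interleave random increments of geometrically increasing sizes. The other is that disjoint parts of the input remain independent after conditioning on the states between them. The argument in [4] loses a constant factor. We avoid that loss by showing that the state reveals almost a full bit per coordinate at every binary scale, with losses that are summable over the scales.

Here is the intuition for the coefficient 2. A count of order $2^K$ can be built from $2^{K-k}$ pieces of size $2^k$. If the machine leaves each piece uncertain by a constant fraction, the uncertainties add up to about $2^{(K+k)/2}$. When $2^K\approx\sigma^{-2}$, this exceeds the allowed error $\sigma2^K$ by a factor $2^{k/2}$. So essentially all $K\approx2\log\frac1\sigma$ scales must be tracked.

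## 3. An anti-concentration lemma

We use the following theorem of Erdős [10]: a family of subsets of $[b]$ containing no chain of $m+1$ distinct sets has size at most the sum of the $m$ largest coefficients $\binom bi$. The next lemma is his Littlewood–Offord argument.

**Lemma 6.** Let $Z=c+\sum_i\xi_iz_i$, where the $\xi_i$ are independent uniform signs. Suppose that at least $\beta>0$ of the $z_i$ exceed $\rho>0$, and let $t\ge1$. Then:

1. $\Pr(|Z|\le t\rho)\le2t/\sqrt\beta$.
2. If $\beta\ge32t$, then $\Pr(|Z|>t\rho)\ge\frac1{11}e^{-64t^2/\beta}$.

*Proof.* Select $b$ indices with $z_i>\rho$, and fix the other signs. Put $m=\lceil t\rceil\le2t$. Changing a selected sign from $-1$ to $+1$ increases $Z$ by more than $2\rho$. Hence the sign patterns with $|Z|\le t\rho$, viewed as subsets of $[b]$, contain no chain of $m+1$ sets. Erdős's theorem bounds their number.

For part 1, take $b\ge\beta$ and use $\binom bi\le2^b/\sqrt b$.

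For part 2, take $b=2h$ even with $b\ge\beta/2$, so that $m\le h/4$. The $m$ largest coefficients have indices below $h+m$. Therefore
$$\Pr(|Z|>t\rho)\ge\sum_{j\ge m}4^{-h}\binom{2h}{h+j}.$$
For $0\le j\le h/2$,
$$4^{-h}\binom{2h}{h+j}=4^{-h}\binom{2h}h\prod_{i=1}^j\Big(1-\frac j{h+i}\Big)\ge\frac{e^{-2j^2/h}}{2\sqrt h}.$$
The interval $[m,m+\sqrt h/4]$ contains at least $\sqrt h/4$ integers $j$. Each satisfies $j\le h/2$ and $2j^2/h\le4m^2/h+\frac14\le64t^2/\beta+\frac14$. Summing over them proves part 2, since $e^{-1/4}/8>1/11$. ∎

## 4. The lower bound: proof of Theorem 5

Put $a=(1+\tau)/\varepsilon^2$. If $n<64d$, then $F(n,d,a)=O(d)$ and there is nothing to prove. Otherwise define
$$K=\Big\lfloor\log\min\Big\{a,\frac n{64d}\Big\}\Big\rfloor\ge0,\qquad q_k=1+\min\{k,K-k\}\quad(0\le k\le K).$$
Each positive integer occurs at most twice among the $q_k$.

### 4.1 The input distribution

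Let $f(q)=\lfloor2\log\frac{q+2}3\rfloor$. Then $f(1)=0$, and for integers $q\ge1$,
$$f(q+1)-f(q)\in\{0,1\},\qquad q^{-2}\le2^{-f(q)}\le\frac{18}{(q+2)^2}.$$
Set $B_k=2^{K-k-f(q_k)}$. It follows that $B_K=1$, that $B_{k-1}/B_k\in\{1,2,4\}$, and that
$$B_k\ge\frac{2^{K-k}}{q_k^2},\qquad\sum_{k=0}^K2^kB_k\le16\cdot2^K.\tag{2}$$

Take the ordered tree with root at level $K$ and leaves at level $0$, in which each node of level $k\ge1$ has $B_{k-1}/B_k$ children. It has $B_k$ nodes at level $k$.

Fix a positive integer $u$ with $64ud2^K\le n$, and put $H=16u2^K$. Give each node $v$ an independent uniform *label* $\theta_v\in\{0,1\}^d$. The *block* of a level-$k$ node $v$ is the sorted word with count vector $u2^k\theta_v$.

Feed the machine a fixed prefix containing $3H$ copies of each symbol, followed by all the blocks in preorder. Independently choose a uniform leaf $\lambda$. Let $M$ be the state and $x$ the count vector just after the block of $\lambda$. Draw $\hat x\sim G_M$ with fresh randomness.

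By (2), $x\in[3H,4H]^d$, and the stream has length at most $4Hd\le n$. Define
$$\Delta=4\varepsilon H,\qquad\mathcal A=\{\|\hat x-x\|_1\le d\Delta\}.$$
Let $J$ be an independent uniform coordinate. Hypotheses (a) and (b) give
$$\Pr(\mathcal A)\ge\tfrac12,\qquad\Pr(|\hat x_J-x_J|>\Delta)\le2^{-\tau}.\tag{3}$$

### 4.2 Guessing the labels on the path to $\lambda$

Consider a level-$k$ node $v$ and a leaf $\ell$ in its subtree. Their *spine* is the path from $v$ to $\ell$. Their *segment* is the preorder interval from $v$ to $\ell$. Both include their endpoints. The segment contains the spine and lies inside the subtree of $v$.

The *value* of the spine is
$$Y=\sum_{v'\text{ on the spine}}2^{\operatorname{level}(v')}\theta_{v'}.$$
It is uniform on $\{0,\dots,2^{k+1}-1\}^d$, and its binary digits are the spine labels.

Let $w(y)$ be the concatenation of the segment's blocks when the spine labels are replaced by the digits of $y$. Let $s$ and $s'$ be the actual states just before and just after the segment. A *resample* of $Y$ is a vector $Y'$ drawn, with fresh randomness, from
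$$\mu(y)=\frac{T_{w(y)}(s,s')}{\sum_zT_{w(z)}(s,s')}.\tag{4}$$
The denominator is positive almost surely. Given $v$ and $\ell$, the law $\mu$ depends only on $s$, $s'$ and the segment's labels off the spine.

Let $v_K,\dots,v_0=\lambda$ be the path from the root to $\lambda$. For each $k$, take a resample $Y'$ for the pair $(v_k,\lambda)$. Use its top digits as a guess for $\theta_{v_k}$, and record the errors:
$$\hat\theta_k=\lfloor Y'/2^k\rfloor,\qquad D_k=\hat\theta_k\oplus\theta_{v_k}\in\{0,1\}^d,\qquad D=(D_0,\dots,D_K).$$

**Lemma 7.** For every state $s$ and every $z\in\{0,1\}^{d(K+1)}$,
$$\Pr(M=s,\ D=z)\le2^{-d(K+1)}.$$

*Proof.* Realize the transition across the block of each node $v$ by a random function $\phi_v:\Omega\times\{0,1\}^d\to\Omega$. These functions are independent of one another and of the labels. Realize each resample as a function of its law (4) and an independent seed.

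Condition on $\lambda$, the state after the prefix, all the $\phi_v$, all seeds, and all labels off the path to $\lambda$. The $d(K+1)$ label bits on the path remain uniform, and $(M,D)$ is a function of them. We show that this function is injective by recovering the labels from the root down.

Suppose $\theta_{v_K},\dots,\theta_{v_{k+1}}$ are known. Every node preceding $v_k$ in preorder is either one of these ancestors or off the path. So the state before $v_k$ is known. Together with $M$, it determines the law (4) for $(v_k,\lambda)$, and hence determines $\hat\theta_k$. Then $\theta_{v_k}=\hat\theta_k\oplus D_k$. ∎

### 4.3 The guesses are almost always right

**Lemma 8.** For every $k$, $\ \Pr(\mathcal A\text{ and }D_{k,J}=1)=O(q_k^{-3})$.

*Proof.* Write $q=q_k$, $\eta=q^{-3}$ and $\beta=\eta B_k$. We may assume that $q$ exceeds a sufficiently large absolute constant, since otherwise the claim is trivial.

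All subtrees rooted at level $k$ have the same shape. We can therefore write $\lambda=(I,\pi)$, where $I\in[B_k]$ is the left-to-right index of $v_k$ and $\pi$ is the position of $\lambda$ within its subtree. The variables $I$ and $\pi$ are independent and uniform.

For each $i\in[B_k]$, consider the spine and segment from the $i$th level-$k$ node to the leaf $(i,\pi)$. These segments are disjoint. Let $Y_i$ be the spine values, and let $Y_i'$ be resamples drawn with independent seeds. We may take $\hat\theta_k=\lfloor Y'_I/2^k\rfloor$.

Call $i$ *wide* if $|Y_{i,J}-Y'_{i,J}|>\eta2^k$. Let $\mathcal W$ be the event that more than $\beta$ indices $i\le I$ are wide.

**Step 1: reduction to $\mathcal W$.** Suppose $D_{k,J}=1$ and $I$ is not wide. Then $Y_{I,J}$ is one of the $2\lfloor\eta2^k\rfloor$ integers nearest to $2^k-\frac12$. Since $Y_{I,J}$ is uniform on $2^{k+1}$ values, this has probability at most $\eta$.

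Suppose instead that $I$ is wide and $\mathcal W$ fails. Then $I$ is among the first $\lfloor\beta\rfloor$ wide indices. The set of wide indices is independent of $I$, so this has probability at most $\beta/B_k=\eta$.

It remains to prove that
$$\Pr(\mathcal A\cap\mathcal W)=O(\eta).\tag{5}$$

**Step 2: symmetrization.** Fix $\pi$ and all labels outside the $B_k$ spines. The joint probability of spine values $(y_i)$ and segment boundary states $(s_i,s'_i)$ equals
$$\prod_iT_{w_i(y_i)}(s_i,s_i')$$
times a factor that does not depend on $(y_i)$. So after also conditioning on the boundary states, the $Y_i$ are independent, each with its law (4). Thus all the $Y_i$ and $Y_i'$ are conditionally independent, and $Y_i'$ has the same conditional law as $Y_i$.

This remains true after conditioning further on $I$, $J$ and $\hat x$. Indeed, $I$ and $J$ are independent of the variables above, and $\hat x$ is drawn from $G_{s'_I}$.

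Finally, condition on all the unordered pairs $\{Y_i,Y_i'\}$. Call the total conditioning $\mathcal F$. It determines the wide indices and the event $\mathcal W$. Given $\mathcal F$, independent fair coins decide which member of each pair is $Y_i$.

The vector $x$ is $u\sum_{i\le I}Y_i$ plus an $\mathcal F$-measurable vector. Hence, given $\mathcal F$, the error $x_J-\hat x_J$ is distributed as
$$c+\sum_{i\le I}\xi_iz_i,\qquad z_i=\tfrac u2\,|Y_{i,J}-Y'_{i,J}|,$$
where $c$ and the $z_i$ are fixed and the $\xi_i$ are independent uniform signs. On $\mathcal W$, more than $\beta$ of the $z_i$ exceed $\rho=u\eta2^{k-1}$, so Lemma 6 applies.

**Step 3: parameters.** Put
$$t=\max\{1,\Delta/\rho\}=\max\{1,\,128\,\varepsilon q^32^{K-k}\},\qquad\gamma=2^{16}q^{11}2^{-q}.$$
By (2), $\beta\ge2^{K-k}q^{-5}$. Also $\varepsilon^22^K\le1+\tau$, and both $k$ and $K-k$ are at least $q-1$. Therefore
$$\frac{t^2}\beta\le q^52^{k-K}+2^{14}(1+\tau)q^{11}2^{-k}\le(1+\tau)\gamma,\tag{6}$$
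$$\frac t\beta\le2q^52^{-q}+128\,\varepsilon q^8.\tag{7}$$

**Step 4: the case $\tau\le q$.** On $\mathcal A$, at most $\eta d$ coordinates have error greater than $\Delta/\eta$. Apply Lemma 6(1), conditionally on $\mathcal F$, with $t/\eta$ in place of $t$. Using (6),
$$\begin{aligned}\Pr(\mathcal A\cap\mathcal W)&\le\eta+\Pr\big(\mathcal W,\ |\hat x_J-x_J|\le\Delta/\eta\big)\\&\le\eta+\frac{2t}{\eta\sqrt\beta}\le\eta+2q^3\sqrt{(1+q)\gamma}=O(\eta).\end{aligned}$$

**Step 5: the case $\tau>q$.** The hypothesis on $\tau$ gives
$$q\le1+K\le1+\log(1+\tau)+2\log\tfrac1\varepsilon=O(\varepsilon^{-1/10}).$$
Thus $\varepsilon q^8=O(q^{-2})$. Since $q$ is large, (7) gives $\beta\ge32t$, and (6) gives $e^{-64t^2/\beta}\ge e^{-128\gamma\tau}\ge2^{-\tau/2}$.

Since $t\rho\ge\Delta$, Lemma 6(2) and (3) imply
$$2^{-\tau}\ge\Pr(|\hat x_J-x_J|>\Delta)\ge\tfrac1{11}\,2^{-\tau/2}\Pr(\mathcal W).$$
Hence $\Pr(\mathcal W)\le11\cdot2^{-q/2}=O(\eta)$. This proves (5) in both cases. ∎

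### 4.4 Counting states

For an error pattern $z=(z_0,\dots,z_K)$, define $\operatorname{wt}(z)=\sum_kq_k\|z_k\|_1$. By Lemma 8, there is an absolute constant $C$ such that
$$\mathbb E[\mathbf 1_{\mathcal A}\operatorname{wt}(D)]\le d\sum_kO(q_k^{-2})\le Cd.$$
Markov's inequality and (3) give
$$\Pr(\mathcal A,\ \operatorname{wt}(D)\le4Cd)\ge\tfrac14.$$
The number of patterns of weight at most $4Cd$ is at most
$$2^{4Cd}\sum_z2^{-\operatorname{wt}(z)}=2^{4Cd}\prod_k(1+2^{-q_k})^d\le2^{4Cd}e^{2d}.$$

Recall that $\|x\|_1\in[3Hd,4Hd]$ and $\Delta\le8H/3$. So on $\mathcal A$ the output lies in
$$Q_u=\{y\in\mathbb R^d:\ Hd/3\le\|y\|_1\le20Hd/3\}.$$
Given $(M,D)$, the output has law $G_M$. Summing Lemma 7 over states and over patterns of weight at most $4Cd$ gives
$$\frac14\le2^{4Cd}e^{2d}\,2^{-d(K+1)}\sum_{s\in\Omega}G_s(Q_u).\tag{8}$$

Now let $u$ range over $1,32,\dots,32^{\nu-1}$, the powers of $32$ with $64ud2^K\le n$. We have $\nu\ge1$ and $32^\nu>n/(64ad)$, so $2+n/(ad)\le2^{12\nu}$.

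The sets $Q_u$ are disjoint, so $\sum_uG_s(Q_u)\le1$ for each state $s$. Summing (8) over $u$ yields
$$|\Omega|\ge\nu\,2^{d(K+1)-O(d)}.$$
Finally, $\nu\ge\frac1{12}\log(2+\frac n{ad})$ and $2^{K+1}\ge\frac1{128}(1+\min\{n/d,a\})$. This proves Theorem 5. ∎

## 5. The upper bound

We keep the histogram of a random sample and halve the sampling rate whenever the sample becomes too large. This is a standard technique, in the style of Gibbons and Matias [11]. Shared sampling rates also appear in [1, 12]. We give the moment bound and state count that we need.

Let $a=p/\sigma^2$ and $N=\lceil512ad\rceil$. There are $\binom{m+d}d\le(e(1+m/d))^d$ vectors in $\mathbb N^d$ with sum at most $m$. So if $n\le N$, exact counting uses at most $F(n,d,a)+O(d)$ bits.

Assume $n>N$. For $L>N$, let $r(L)$ be the least integer $r$ with $L2^{-r}\le N/8$. Then $2^{r(L)}<16L/N$.

**The machine.** Store $U\in\mathbb N$ and $V\in\mathbb N^d$, both initially zero, and answer queries with $2^UV$. On symbol $j$:

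1. Increment $V_j$ with probability $2^{-U}$.
2. While $\|V\|_1>N$, increase $U$ by one and independently replace each $V_i$ by a $\operatorname{Bin}(V_i,\frac12)$ sample.
3. If $U>r(n)$, enter an absorbing state whose output is $0$.

There are at most $1+(r(n)+1)\binom{N+d}d$ states, so the machine uses at most $F(n,d,a)+O(d)$ bits.

**Analysis.** Fix a stream of length $L\le n$. If $L\le N$, the answer is exact. Otherwise put $r_0=r(L)\le r(n)$ and $w=2^{r_0}<16L/N$.

Give each item an independent height, which is at least $r$ with probability $2^{-r}$. Let $V^{(r)}$ be the count vector of the items of height at least $r$, and let $Z_r=2^rV^{(r)}$. Revealing heights only as needed realizes steps 1 and 2. Without step 3, the machine ends with
$$U=\min\{r:\|V^{(r)}\|_1\le N\},\qquad V=V^{(U)}.$$
With step 3, the output is $Z_U$ if $U\le r(n)$, and $0$ otherwise.

*The event $U\le r_0$.* Consider the filtration that at time $r$ reveals all heights truncated at $r$. In it, $(Z_r)$ is a martingale starting at $x$, and $U$ is a stopping time. Optional stopping and Jensen's inequality give
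$$\mathbb E\big[\mathbf 1_{U\le r_0}\|\hat x-x\|_p^p\big]\le\mathbb E\|Z_{\min(U,r_0)}-x\|_p^p\le\mathbb E\|Z_{r_0}-x\|_p^p.$$

Put $\alpha=\sigma/4$. A binomial variable $X$ with mean $m$ satisfies $\mathbb Ee^{\pm\alpha(X-m)}\le e^{\alpha^2m}$. Hence $\Pr(|X-m|>\alpha m+y/\alpha)\le2e^{-y}$ for $y\ge0$. Applying this to each coordinate of $V^{(r_0)}$ gives
$$|Z_{r_0,j}-x_j|\le\alpha x_j+wR_j/\alpha,$$
where $R_j\ge0$ and $\mathbb ER_j^p\le2\Gamma(p+1)\le(2p)^p$.

By Minkowski's inequality and $Ld^{1/p}\le d\|x\|_p$,
$$\big(\mathbb E\|Z_{r_0}-x\|_p^p\big)^{1/p}\le\alpha\|x\|_p+\frac{2pwd^{1/p}}\alpha\le\Big(\alpha+\frac{32pd}{\alpha N}\Big)\|x\|_p\le\frac\sigma2\|x\|_p.$$

*The event $U>r_0$.* Let $i\ge1$. If $U=r_0+i$, then some $N$ items all have height at least $r_0+i-1$. Therefore
$$\Pr(U=r_0+i)\le\binom LN2^{-(r_0+i-1)N}\le(e/8)^N2^{-(i-1)N}\le2^{-iN}.$$
On this event, $\|\hat x-x\|_p\le2^UN+L\le17\cdot2^id\,\|x\|_p$. By Minkowski's inequality,
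$$\big(\mathbb E\big[\mathbf 1_{U>r_0}\|\hat x-x\|_p^p\big]\big)^{1/p}\le17d\|x\|_p\sum_{i\ge1}2^{i(1-N/p)}\le68d\,2^{-N/p}\|x\|_p<\frac\sigma2\|x\|_p.$$
The last step uses $2^{-N/p}\le p/N\le\sigma^2/(512d)$.

Adding the two contributions proves (1). Thus, for every $1\le p<\infty$,
$$\log S_p(n,d,\sigma)\le F(n,d,p/\sigma^2)+O(d).\tag{9}$$

## 6. Deduction of the stated results

**Proof of Theorems 1 and 2.** The upper bound is (9).

For the lower bound, take a machine satisfying (1), and set $\varepsilon=2\sigma$ and $\tau=p$. Then $\log(1+\tau)\le1+\sigma^{-1/10}\le3\varepsilon^{-1/10}$.

By Markov's inequality, $\|\hat x-x\|_p\le\varepsilon\|x\|_p$ with probability at least $1-2^{-p}\ge\frac12$. On that event,
$$\|\hat x-x\|_1\le d^{1-1/p}\,\varepsilon\|x\|_p\le\varepsilon d\|x\|_\infty,\tag{10}$$
which gives (a). Also $\frac1d\sum_j\mathbb E|\hat x_j-x_j|^p\le\sigma^p\|x\|_\infty^p$, so Markov's inequality gives (b).

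Theorem 5 now proves Theorem 2. The value $p=2$ is always in its range, which proves Theorem 1. ∎

**Proof of Corollary 3.** Fix $R\ge2$ and take $\sigma$ small in terms of $R$.

Suppose $n>Rd$. Then $\log\binom{m+d}d=d\log(1+\min\{n/d,\sigma^{-2}\})\pm O(d)$, and this quantity is at least $d\log R$. Theorem 1 gives the claim with $O(1/\log R)$ in place of $o(1)$.

Suppose $n\le Rd$. Then $m=n$, the $\log\log$ term is $o(1)$, and $\log\binom{n+d}d\ge1$. Exact counting gives the upper bound.

For the lower bound, choose $x$ uniformly among the $\binom{n+d}d$ possible count vectors. The standard moments of a uniform composition give
$$\mathbb E\|x\|_2^2=\frac{dn}{d+1}+\frac{2dn(n-1)}{(d+1)(d+2)}\le3Rn.$$
So at least a $1-\sigma$ fraction of the vectors satisfy $\|x\|_2^2\le3Rn/\sigma$. By (1) and Jensen's inequality, each such $x$ can be assigned a state whose mean output is within $\sigma\|x\|_2$ of $x$.

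Put $\kappa=12R\sigma\le1$. Two integer vectors $x,y$ assigned the same state satisfy $\|x-y\|_1\le\|x-y\|_2^2\le\kappa n$. Splitting $x-y$ into positive and negative parts shows that each state is assigned at most $\binom{2d+\lfloor\kappa n\rfloor}{2d}$ vectors. The logarithm of this number is at most
$$\kappa n\big(\log(2e/\kappa)+\log(1+d/n)\big).$$
On the other hand,
$$\log\binom{n+d}d\ge n\log(1+d/n)\ge n\log(1+1/R).$$
Hence $\log S_2\ge(1-o(1))\log\binom{n+d}d$ as $\sigma\to0$, uniformly over $n\le Rd$. Since $R$ is arbitrary, the corollary follows. ∎

**Proof of Corollary 4.** For part 1, the lower bound follows from (10) and Theorem 5 with $\tau=0$. The upper bound follows from (9) with $\sigma=\varepsilon\delta$ and Markov's inequality.

For part 2, the lower bound is Theorem 5 with $\tau=\log\frac1\delta$. For the upper bound, use (9) with exponent $p'=\log(d/\delta)\le2\log\frac1\delta$ and $\sigma=\varepsilon/4$. With probability at least $1-2^{-p'}\ge1-\delta$,
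$$\|\hat x-x\|_\infty\le2\sigma\|x\|_{p'}\le2\sigma d^{1/p'}\|x\|_\infty\le\varepsilon\|x\|_\infty.\qquad∎$$

**What remains open.** We have not determined the constant in the $O(d)$ term. We also do not know whether the upper limits on $p$ in Theorem 2 and on $\log\log\frac1\delta$ in Corollary 4 are necessary. They are used only in Step 5 of Lemma 8, and they do not restrict Theorem 1.
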